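# Finite-size amplitudes of directed polymers near four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-size free energy of $N$ attracting directed polymers at their unbinding transition. Bundschuh and Lässig argued from perturbation theory that its amplitude vanishes as $\sqrt{4-d}$ for every $N$. We prove this law for a lattice regularization in which a colliding pair can hop over a fixed range, large compared with $N$. The dimension is continued through the exponent of the kinetic energy. We obtain the exact prefactor and the scaling function across the transition, also in $d=4$ and $d\ge5$. The underlying random partition function converges to an explicit diffusion. At the transition its growth rate is $\Gamma(3/4)/\Gamma(1/4)$ in natural units. This value is the replica limit of the amplitudes, and its sign is impossible for positive weights.

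## I. Introduction

The Hopf–Cole transformation turns the Kardar–Parisi–Zhang (KPZ) equation [1] into a linear equation for the partition function of a directed polymer in a random potential. The $N$th moment of this partition function describes $N$ polymers that attract on contact. In more than two transversal dimensions, two such polymers bind only above a threshold coupling $g_*$. Perturbation theory has a fixed point at this threshold, which was identified with the roughening transition [2].

Bundschuh and Lässig [3] probed this fixed point through the free energy per unit length $E_N$ of $N$ polymers in a periodic box of side $L$. They found that the amplitude of $E_N\sim L^{-2}$ behaves as

$$\mathcal C^*\sim\sqrt{\epsilon'},\qquad \epsilon'=(4-d)/2. \tag{1}$$

For $N=2$ this follows from an exact solution. For $N\ge3$ it rests on diagrams up to fifth order and on the assumption that a partial sum has a finite limit. The prefactor remained unknown, as did the closed equation that they expected for general $N$. They carried (1) over to $N\to0$ and read it as evidence that four is the upper critical dimension of the KPZ equation.

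Later work has clarified several parts of this picture.

- For positive weights, the quenched transition lies strictly beyond the two-polymer threshold [4], and different moments have different thresholds [5].
- Zhu and Tan [6] found the two-body levels of a periodic box at resonance. They scale as $L^{-2}(\ln L)^{-1/2}$ in $d=4$ and as $L^{-d/2}$ for $d\ge5$.
- Near four dimensions, a resonant pair behaves as a pointlike molecule with a coupling of order $\sqrt{\epsilon'}$ [7]. This idea has been applied diagrammatically to Bose gases [8].
- For $d\ge4$, three particles with resonant pairs have only finitely many bound states [9].

For $N\ge3$ we know of no proof of (1) and no value for its prefactor. The problem needs care, because the simplest lattice regularization violates (1): three polymers are already bound at $g_*$. We remove this bound state by letting a colliding pair hop over a finite range $r$. This leaves the two-polymer free energy unchanged. For $r$ large and $\epsilon'$ small, depending on $N$, we prove that as $L\to\infty$

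$$L^zE_N=-4\pi\,\mu_N\sqrt{\epsilon'}+O(\epsilon'),\qquad \mu_2=1,\quad\mu_3=\sqrt3,\quad\mu_4=\sqrt8,\quad\mu_5=4,\ \dots \tag{2}$$

Here $z=2+O(\epsilon')$ is the dynamic exponent of a free line, and $\mu_N$ is the largest eigenvalue of an explicit tridiagonal matrix. We also treat the random system directly, so that the limit $N\to0$ need not be guessed.

Section II defines the model and treats two polymers. Section III proves (2) within a more general error estimate. Its starting point is a completion of the square with dressed operators, of the kind used by Brooks [10] for the repulsive dilute Bose gas. Section IV deals with the random system, and Section V states what remains open. Technical estimates are collected in the appendices.

## II. Two directed polymers

### A. Definition of the model

The transversal space is the torus $(\mathbb Z/L\mathbb Z)^d$ with $n=L^d$ sites. Momenta lie in $(-\pi,\pi]^d$ and are added modulo $2\pi$. A single line has the dispersion

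$$\omega_k=\lambda_k^{z/2},\qquad \lambda_k=\sum_{i=1}^d(1-\cos k_i),\qquad z=2+s. \tag{3}$$

We take $s=0$ for $d\ge5$, and $0\le s\le\frac12$ for $d=4$. For $s=0$ a line is a nearest-neighbor random walk.

The exponent $s>0$ serves to continue the dimension. The return amplitude then decays as $t^{-d_{\rm eff}/2}$ with $d_{\rm eff}=8/z$, and we set $\epsilon'=(4-d_{\rm eff})/2=2s/z$. In this case the propagator is no longer a probability.

In terms of boson operators, the transfer Hamiltonian is

$$H=\sum_k\omega_ka_k^\dagger a_k-\frac g2\sum_{x,y}J(x-y)\,a_x^{\dagger2}a_y^2=\sum_k\omega_ka_k^\dagger a_k-\frac12\sum_Pv_PB_P^\dagger B_P, \tag{4}$$

where $g>0$ and

$$B_P=\sum_ka_ka_{P-k},\qquad v_P=\frac gn\hat J(P),\qquad \hat J(P)=\Big(1-\frac{\lambda_P}{4d}\Big)^r. \tag{5}$$

Thus $J$ is the law of $r$ steps of a lazy random walk. The range $r$ need not grow with $L$. The free energy per length $E_N$ is the lowest eigenvalue of $H$ with $N$ lines.

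The Hamiltonian (4) generates the moments of the Itô equation

$$dZ(x)=-(\omega Z)(x)\,dt+\sqrt g\sum_y\sqrt{J(x-y)}\;Z(y)\,dW_{xy}, \tag{6}$$

where the $W_{xy}$ are independent Brownian motions. For $r=s=0$ this is the usual lattice form of the Hopf–Cole transformed KPZ equation. For $r\ge1$ the polymer makes additional steps with random weights of either sign, as in models of interfering paths [11].

We start from $Z_0(x)=n^{-1/2}$. Then $X_t=n^{-1/2}\sum_xZ_t(x)$ is the partition function with free ends, normalized to mean one. Identify $a_x^\dagger$ with multiplication by $Z(x)$ and $a_x$ with $\partial/\partial Z(x)$, so that states are polynomials in $Z$. The generator of (6) is then $-H$. For a homogeneous polynomial $F$ of degree $N$ we obtain

$$\mathbb E\,F(Z_t)=\frac1{N!}\,\langle e^{-tH}X^N,F\rangle . \tag{7}$$

### B. Results for the free energy

Let $\phi_k=1/(2\omega_k)$ for $k\ne0$, and let $\omega_1$ be the smallest nonzero $\omega_k$. Put $\Pi_0=\sum_{k\ne0}\phi_k$. We define a longitudinal scale $T$, a small parameter $\delta$, and a distance $\theta$ from the transition:

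$$T^2=\sum_{k\ne0}\phi_k^2,\qquad \delta=\frac1{2\omega_1T},\qquad \theta=\frac1T\Big(\frac ng-\Pi_0\Big). \tag{8}$$

The numbers $f_k=\phi_k/T$, with $f_0=0$, satisfy $\sum_kf_k^2=1$ and $0\le f_k\le\delta$.

Write $\int$ for the average over the Brillouin zone. The threshold of the infinite system is given by $1/g_*=\int\phi$. Let $\ell=(1-L^{-2s})/(2s)$, with $\ell=\ln L$ for $s=0$. Appendix A shows, uniformly in $s$, that

$$\begin{aligned} d=4:&\quad T^2=\frac{L^{2z}}{8\pi^2}\,[\ell+O(1)], &&\delta\asymp\ell^{-1/2},\\ d\ge5:&\quad T^2=L^d\,\Big[\int\phi^2+o(1)\Big], &&\delta\asymp L^{2-d/2},\end{aligned} \tag{9}$$

and that

$$\theta=\frac nT\Big(\frac1g-\frac1{g_*}\Big)+O(\delta). \tag{10}$$

We work in a window $|\theta|\le\Theta$ with $\delta$ small. Since $\Pi_0\ge T^2/\max_k\phi_k=T/\delta$, we have there

$$\frac1{v_0}=\Pi_0+\theta T\ge\frac{\Pi_0}2,\qquad v_0\le\frac{2\delta}T. \tag{11}$$

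For two lines at zero total momentum, the eigenvalue equation is $n/g=\sum_k(2\omega_k-E)^{-1}$. It does not involve $r$. With $E=-\mu/T<0$ it reads

$$\theta=\frac1\mu-\mu\sum_k\frac{f_k^2}{1+\mu f_k}=\frac1\mu-\mu+O(\delta). \tag{12}$$

At $g=g_*$ this gives $E\simeq-1/T$, which is the two-polymer result of Refs. [3,6].

### C. Moving pairs

In the presence of further lines, a pair can carry a momentum $P\ne0$. Define

$$u_{kP}=\frac1{\omega_k+\omega_{P-k}},\qquad \Pi_P=\sum_ku_{kP},\qquad D_P=\frac1{v_P}-\Pi_P . \tag{13}$$

Thus $D_P$ is the inverse propagator of a moving pair. Its counterpart for a pair at rest is $\theta T$. The following lemma, proved in Appendix B, shows that $D_P$ is much larger.

**Lemma 1.** Let $r\ge1$ and $\kappa=\min(r,1/s)$. There is a constant $c>0$, depending only on $d$, such that for $|\theta|\le\Theta$, $\delta\le\delta_0(d,\Theta)$ and all $P\neq0$,

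$$D_P\ge c\,\frac T\delta,\qquad D_P\ge c\,\kappa\,n\,|P|^{4-z}. \tag{14}$$

## III. Arbitrary number of directed polymers

### A. The scaling function

Let $K_N(\theta)$ be the symmetric tridiagonal matrix with indices $m=0,\dots,\lfloor N/2\rfloor$ and entries

$$K_{mm}=-m\theta,\qquad K_{m,m+1}=t_m=\sqrt{\tfrac12(m+1)(N-2m)(N-2m-1)}. \tag{15}$$

Let $\mu_N(\theta)$ be its largest eigenvalue.

**Theorem 1.** There is a constant $c_0=c_0(d)>0$ with the following property. Let $N\ge2$ and $\Theta>0$. There are $\delta_0$ and $C$, depending only on $d$, $N$ and $\Theta$, such that

$$|TE_N+\mu_N(\theta)|\le C\delta \tag{16}$$

whenever $N\le c_0\kappa$, $|\theta|\le\Theta$ and $\delta\le\delta_0$.

Equivalently, $\mu=\mu_N(\theta)$ is the largest root of the terminating continued fraction

$$\mu=\cfrac{t_0^2}{\mu+\theta-\cfrac{t_1^2}{\mu+2\theta-\cdots}}. \tag{17}$$

To leading order in $\delta$, this is a closed equation for arbitrary $N$ of the kind sought in Ref. [3].

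Some condition relating $N$ and $r$ is necessary. Take $s=0$ and put all lines on one site. This trial state gives

$$E_N\le Nd-\tfrac12gJ(0)N(N-1), \tag{18}$$

which is negative for large $N$, uniformly in $L$. For $r=0$ the bound is negative already at $N=3$. Indeed $g_*=2d(1-p_d)$, where $p_d<\frac12$ is Pólya's return probability, and so $E_3\le3(d-g_*)<0$ at the two-polymer threshold. With on-site disorder the three-polymer amplitude is therefore infinite.

In the proof, constants may depend on $d$, $N$ and $\Theta$, but not on $L$, $r$ or $s$. We repeatedly use the following bounds, valid when no more than $N$ lines are present:

$$\sum_q\|a_q\psi\|^2\le N\|\psi\|^2,\qquad \Big\|\sum_qa_q^\dagger\chi_q\Big\|^2\le N\sum_q\|\chi_q\|^2 .$$

### B. Completing the square

Set $\beta_P=v_PB_P$ and, for $k\ne0$,

$$c_k=a_k-\sum_Pu_{kP}\,a_{P-k}^\dagger\beta_P . \tag{19}$$

Symmetrizing in $k\leftrightarrow P-k$ gives

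$$\sum_{k\ne0}\omega_ku_{kP}\,a_k^\dagger a_{P-k}^\dagger=\tfrac12\big(B_P^\dagger-\mathbf 1_{P=0}\,a_0^{\dagger2}\big),\qquad \sum_{k\ne0}\omega_ku_{kP}^2=\tfrac12\Pi_P .$$

We expand $\sum_{k\neq0}\omega_kc_k^\dagger c_k$, normal order the product $a_{P-k}a^\dagger_{P'-k}$, and compare with (4). This yields the exact identity

$$H=\sum_{k\ne0}\omega_kc_k^\dagger c_k+\frac12\sum_{P\ne0}D_P\beta_P^\dagger\beta_P+\frac{\theta T}2\beta_0^\dagger\beta_0-\frac12\big(a_0^{\dagger2}\beta_0+\beta_0^\dagger a_0^2\big)-\mathcal R, \tag{20}$$

where

$$\mathcal R=\sum_{k\ne0}\sum_{P,P'}\omega_ku_{kP}u_{kP'}\;\beta_P^\dagger a_{P'-k}^\dagger a_{P-k}\beta_{P'} \tag{21}$$

describes the exchange of a line with a pair. Since $D_P\beta_P^\dagger\beta_P=(v_P-v_P^2\Pi_P)B_P^\dagger B_P$, the identity also holds if some $v_P$ with $P\neq0$ are set to zero.

At low energy, $T\beta_0/\sqrt2$ will turn out to act as the annihilation operator $b$ of a molecule at rest. We therefore introduce

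$$b=\frac1{\sqrt2}\sum_kf_ka_ka_{-k},\qquad h=\theta\,b^\dagger b-\frac1{\sqrt2}\big(a_0^{\dagger2}b+b^\dagger a_0^2\big). \tag{22}$$

Both operators are bounded by a constant on states with at most $N$ lines.

**Lemma 2.** The lowest eigenvalue of $h$ with $N$ lines is $-\mu_N(\theta)+O(\delta^2)$. Up to $O(\delta^2)$, it is attained by a normalized state

$$F=\sum_m\alpha_m\,a_0^{\dagger\,N-2m}\,b^{\dagger m}|0\rangle$$

with bounded coefficients $\alpha_m$.

The proof is in Appendix C.

### C. Lower bound

Let $\psi$ be a normalized state of $N$ lines. Write $x_P=\|\beta_P\psi\|$ and $y=Tx_0$. The first two terms of (20) give the nonnegative form

$$\mathcal E(\psi)=T\sum_{k\ne0}\omega_k\|c_k\psi\|^2+\frac T2\sum_{P\ne0}D_Px_P^2 . \tag{23}$$

By (8) and the first bound in (14),

$$\sum_{k\ne0}\|c_k\psi\|^2\le2\delta\mathcal E,\qquad T^2\sum_{P\ne0}x_P^2\le C\delta\mathcal E . \tag{24}$$

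**Identification of the molecule.** For $k\ne0$ let

$$\rho_k=a_k\psi-\phi_ka_{-k}^\dagger\beta_0\psi=c_k\psi+\sum_{P\ne0}u_{kP}\,a_{P-k}^\dagger\beta_P\psi .$$

Since $u_{kP}\le1/\omega_k$, we have $\sum_{k\ne0}u_{kP}^2\le4T^2$. Hence (24) gives

$$\sum_{k\ne0}\|\rho_k\|^2\le2\sum_{k\ne0}\|c_k\psi\|^2+8NT^2\sum_{P\ne0}x_P^2\le C\delta\mathcal E .$$

Now apply $f_ka_{-k}$ to the definition of $\rho_k$ and sum over $k$:

$$\sqrt2\,b\psi=\Big(1+\sum_kf_k^2a_k^\dagger a_k\Big)T\beta_0\psi+\sum_{k\ne0}f_ka_{-k}\rho_k .$$

The operator in brackets lies between $1$ and $1+N\delta^2$. By the Cauchy–Schwarz inequality, the last sum has norm at most $(N\sum_k\|\rho_k\|^2)^{1/2}$. Therefore

$$\|T\beta_0\psi-\sqrt2\,b\psi\|\le C\delta^2+C\sqrt{\delta\mathcal E},\qquad y\le C+C\sqrt{\delta\mathcal E}. \tag{25}$$

**The exchange term.** The function $\sqrt{\lambda_k}$ is subadditive, so $\omega_P\le4(\omega_k+\omega_{P-k})$. For $k\ne0$ we also have $\omega_ku_{kP}\le1$ and $u_{kP}\le1/\omega_1$. It follows that

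$$\omega_ku_{kP}u_{kP'}\le\min(u_{kP},u_{kP'})\le m_{PP'}\equiv\frac4{\max(\omega_P,\omega_{P'},\omega_1)} .$$

The Cauchy–Schwarz inequality in $k$ then gives

$$|\langle\psi,\mathcal R\psi\rangle|\le N\sum_{P,P'}m_{PP'}\,x_Px_{P'} .$$

We multiply by $T$ and split the sum into three parts.

1. The term $P=P'=0$ equals $8N\delta y^2$.

2. The terms with exactly one zero momentum are at most
$$8Ny\Big(\sum_{P\ne0}\omega_P^{-2}\Big)^{1/2}\Big(\sum_{P\ne0}x_P^2\Big)^{1/2}\le Cy\sqrt{\delta\mathcal E},$$
by (8) and (24).

3. For $P,P'\ne0$ we use
$$2x_Px_{P'}\le x_P^2\,\frac{|P|^3}{|P'|^3}+x_{P'}^2\,\frac{|P'|^3}{|P|^3}.$$
For $d\geq4$, the number of nonzero momenta with $|P'|\le q$ is at most $C_dnq^4$. Summing over dyadic shells and using the second bound in (14), we get
$$\sum_{P'\ne0}m_{PP'}\frac{|P|^3}{|P'|^3}\le C_d'\,n|P|^{4-z}\le\frac{C_d''}\kappa D_P .$$
This part is therefore at most $2C_d''N\mathcal E/\kappa$. We choose $c_0=1/(8C_d'')$, which makes it at most $\mathcal E/4$.

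Together with (25), these estimates give

$$T|\langle\psi,\mathcal R\psi\rangle|\le\tfrac14\mathcal E+C\big(\delta+\sqrt{\delta\mathcal E}+\delta\mathcal E\big).$$

By (25), replacing $T\beta_0$ by $\sqrt2\,b$ in the third and fourth terms of (20) costs at most $C(\delta+\sqrt{\delta\mathcal E}+\delta\mathcal E)$, and it turns these terms into $h$. We use $C\sqrt{\delta\mathcal E}\le\mathcal E/8+2C^2\delta$ and take $\delta$ small. The result is

$$T\langle\psi,H\psi\rangle\ge\tfrac12\mathcal E(\psi)+\langle\psi,h\psi\rangle-C\delta . \tag{26}$$

Lemma 2 now gives $TE_N\ge-\mu_N(\theta)-C\delta$.

### D. Upper bound

Setting $v_P=0$ for all $P\ne0$ can only raise the energy. We evaluate (20) for this modified Hamiltonian in the state $F$ of Lemma 2. The second term is now absent. The exchange term is nonnegative and can be dropped.

Let $F'=\sum_mm\,\alpha_m\,a_0^{\dagger\,N-2m}b^{\dagger\,m-1}|0\rangle$. For $k\ne0$ we have $a_kF=\sqrt2f_ka_{-k}^\dagger F'$. This implies $bF=F'+O(\delta^2)$ and

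$$B_0F=a_0^2F+\sqrt2\Big(\frac{\Pi_0}T+\sum_kf_ka_k^\dagger a_k\Big)F' .$$

Since $v_0\Pi_0=1-v_0\theta T$, it follows that

$$\beta_0F=\sqrt2\,F'/T+O(v_0).$$

Hence $c_kF=\phi_ka_{-k}^\dagger(\sqrt2F'/T-\beta_0F)$ satisfies

$$\sum_{k\ne0}\omega_k\|c_kF\|^2\le C\Pi_0v_0^2\le C\delta/T,$$

where we used (11). Also $T\beta_0F=\sqrt2\,bF+O(\delta)$. Therefore

$$TE_N\le\langle F,hF\rangle+C\delta\le-\mu_N(\theta)+C\delta .$$

This completes the proof of Theorem 1. ∎

### E. The limit $\epsilon'\to0$

At $g=g_*$, equation (10) gives $\theta=O(\delta)$. The function $\mu_N(\theta)$ is Lipschitz, so we may replace it by $\mu_N\equiv\mu_N(0)$. For $d=4$ and large $\ell$, equations (9) and (16) yield

$$L^zE_N=-\mu_N\sqrt{\frac{8\pi^2}\ell}+O\Big(\frac1\ell\Big), \tag{27}$$

uniformly in $L$ and $s$. There are three regimes.

- **Below four dimensions.** For small fixed $s>0$ and $L\to\infty$, we have $\ell\to1/(2s)$. Every accumulation point of $L^zE_N$ equals $-4\pi\mu_N\sqrt{\epsilon'}+O(\epsilon')$. This proves (2).
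- **In four dimensions.** For $s=0$ we obtain $E_N\simeq-2\sqrt2\,\pi\mu_N\,L^{-2}(\ln L)^{-1/2}$.
- **Above four dimensions.** For $d\ge5$ we obtain $E_N\simeq-\mu_N\,(\int\phi^2)^{-1/2}L^{-d/2}$.

The values in (2) follow from (17). The last prefactor depends on the lattice, as anticipated in Ref. [3]. However, the ratios $E_N/E_2\to\mu_N$ are the same for every $d\ge4$ and every admissible $r$. Universal quantities can thus be formed from the free energy above four dimensions as well.

## IV. The random system and the limit $N\to0$

### A. Scaling limit of the partition function

From now on we measure the polymer length in units of $T$, and write $\tau=t/T$.

**Theorem 2.** Consider a sequence of systems (6) with $c_0\kappa\ge4$, along which $\delta\to0$ and $\theta$ converges to a finite limit, again called $\theta$. Then $(X_\tau)_{\tau\ge0}$ converges in law, locally uniformly in $\tau$, to the first component of the solution of

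$$dX=\sqrt V\,dW,\qquad dV=(X^2-\theta V)\,d\tau,\qquad X_0=1,\quad V_0=0 . \tag{28}$$

*Proof.* Let $Z_k$ be the unitary Fourier transform of $Z$, so that $X$ is the mode $k=0$. Define

$$V=\sum_kf_k|Z_k|^2,\qquad \tilde V=\sum_kf_k^2|Z_k|^2\le\delta V .$$

In the original time $t$, the drift of $|Z_k|^2$ is $-2\omega_k|Z_k|^2+v_0\|Z\|^2$. The process $X$ is a martingale with quadratic variation $S_\tau=v_0\int_0^{\tau T}\|Z_t\|^2dt$. Using $2\omega_kf_k=1/T$ for $k\neq0$ and $1-v_0\Pi_0=v_0\theta T$, we obtain the exact relations

$$V_\tau=\int_0^\tau X_\sigma^2\,d\sigma-\theta S_\tau+M_\tau,\qquad \tilde V_\tau=S_\tau-\int_0^\tau V_\sigma\,d\sigma+\tilde M_\tau, \tag{29}$$

where $M$ and $\tilde M$ are continuous martingales starting at zero.

*The martingale terms vanish.* The quadratic variation of $M$ per unit $t$ is the quartic polynomial

$$G=4g\sum_{x,y}J(x-y)\,Z(y)^2\,(fZ)(x)^2=4\sum_Pv_PB_P^\dagger\chi_P,\qquad \chi_P=\sum_kf_kf_{P+k}Z_kZ_{-P-k}.$$

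As two-line states, the $\chi_P$ satisfy $\|\chi_P\|^2=2\sum_kf_k^2f_{P+k}^2$. Thus $\|\chi_0\|^2\le2\delta^2$ and $\sum_P\|\chi_P\|^2\le2$. By (24) and (25), every four-line state $\psi$ obeys

$$T|\langle\psi,G\rangle|\le4T\sum_P\|\beta_P\psi\|\,\|\chi_P\|\le C\delta\|\psi\|+C\sqrt{\delta\,\mathcal E(\psi)} .$$

Take $\psi_\tau=e^{-\tau TH}X^4$. Inequality (26) gives

$$\frac d{d\tau}\|\psi_\tau\|^2\le-\mathcal E(\psi_\tau)+C\|\psi_\tau\|^2 .$$

Hence $\|\psi_\tau\|$ and $\int_0^\tau\mathcal E(\psi_\sigma)\,d\sigma$ are bounded on bounded intervals, uniformly along the sequence. By (7),

$$\mathbb E\,M_\tau^2=\frac T{4!}\int_0^\tau\langle\psi_\sigma,G\rangle\,d\sigma\le C_\tau\sqrt\delta .$$

The same estimate holds for $\tilde M$, since $f_k^2\le f_k$. By Doob's inequality, both martingales tend to zero in probability, locally uniformly.

*Passage to the limit.* By (7) and the bound on $\|\psi_\tau\|$, the moment $\mathbb EX_\tau^4$ is bounded on bounded intervals. By the Burkholder–Davis–Gundy inequality, so is $\mathbb ES_\tau^2$. The first relation in (29) then shows that $\sup_{\sigma\le\tau}V_\sigma$ is bounded in probability. Consequently $\tilde V\to0$, and (29) becomes

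$$S_\tau=\int_0^\tau V_\sigma\,d\sigma+o(1),\qquad V_\tau=\int_0^\tau(X_\sigma^2-\theta V_\sigma)\,d\sigma+o(1),$$

locally uniformly in probability.

The first of these formulas makes $S$ tight in the space of continuous paths. Continuous martingales with a fixed starting point and tight quadratic variations are tight [12], so $X$ is tight. By the second formula, $V$ is tight too.

The moment bounds make $X$ and $X^2-S$ uniformly integrable, so both remain martingales in any subsequential limit. Every such limit therefore solves (28).

In (28) we have

$$\sqrt{V_\tau}=\Big(\int_0^\tau e^{-\theta(\tau-\sigma)}X_\sigma^2\,d\sigma\Big)^{1/2},$$

which is a Lipschitz functional of the path of $X$ on bounded intervals. The solution is therefore pathwise unique, and hence unique in law. ∎

### B. The quenched growth rate

Following the standard method for Lyapunov exponents [13], we pass to the ratio $Y=X/\sqrt V$, which is defined for $\tau>0$. Itô's formula gives

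$$dY=dW-\tfrac12Y(Y^2-\theta)\,d\tau,\qquad d\ln V=(Y^2-\theta)\,d\tau .$$

Thus $Y$ is an ergodic diffusion with invariant density proportional to $e^{-y^4/4+\theta y^2/2}$. Since $|X|=|Y|\sqrt V$, the ergodic theorem shows that $\tau^{-1}\ln|X_\tau|$ converges in probability, as $\tau\to\infty$, to

$$\gamma(\theta)=\frac12\,\frac{\int_{\mathbb R}(y^2-\theta)\,e^{-y^4/4+\theta y^2/2}\,dy}{\int_{\mathbb R}e^{-y^4/4+\theta y^2/2}\,dy},\qquad \gamma(0)=\frac{\Gamma(3/4)}{\Gamma(1/4)}\approx0.338 . \tag{30}$$

The quenched free energy per length in the scaling limit is $-\gamma(\theta)/T$. At the transition it has the form (27), with $\mu_N$ replaced by $\Gamma(3/4)/\Gamma(1/4)$. The limit $\delta\to0$ is taken here before $\tau\to\infty$.

### C. Consequences for the replica limit

The generator of (28) is $\frac12V\partial_X^2+(X^2-\theta V)\partial_V$. It maps $V^{p/2}u(Y)$ to $V^{p/2}(\mathcal A_pu)(Y)$, where

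$$\mathcal A_p=\tfrac12\partial_y^2-\tfrac12y(y^2-\theta)\,\partial_y+\tfrac p2(y^2-\theta).$$

This operator is self-adjoint with respect to the invariant density of $Y$. Up to sign it is equivalent to a Schrödinger operator with a sextic potential. The relation between two-mode Hamiltonians such as $h$ and the sextic oscillator is known from nonlinear optics [14].

The largest eigenvalue $\Lambda(p)$ of $\mathcal A_p$ is simple and analytic in real $p$. We have $\Lambda(0)=0$, and first-order perturbation theory gives $\Lambda'(0)=\gamma(\theta)$.

On the monomials $X^{N-2m}V^m$, the generator acts as a matrix conjugate to $K_N$ by a positive diagonal matrix. Its Perron–Frobenius vector gives an eigenfunction $u=\sum_m\alpha_my^{N-2m}$ of $\mathcal A_N$, with all $\alpha_m>0$ and eigenvalue $\mu_N(\theta)$. For even $N$ this function has no zero, so it belongs to the largest eigenvalue. Thus

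$$\Lambda(N)=\mu_N(\theta)\quad(N\text{ even}),\qquad \lim_{p\to0}\frac{\Lambda(p)}p=\gamma(\theta). \tag{31}$$

For odd $N$ the function $u$ has exactly one zero, and $\mu_N(\theta)$ is the second eigenvalue. Theorem 2 therefore selects a definite continuation of the amplitudes from even $N$ to $N\to0$.

As a check, expand (17) for large $\theta$:

$$\mu_N(\theta)=\frac{N(N-1)}2\Big[\frac1\theta-\frac{2N-3}{\theta^3}+\cdots\Big].$$

The term linear in $N$ is $-\frac N2(\theta^{-1}+3\theta^{-3})$. Laplace's method applied to (30) gives $\gamma=-\frac12(\theta^{-1}+3\theta^{-3}+\cdots)$, in agreement.

On the weak-coupling side $\gamma$ is thus negative, but at the transition it is positive. A positive partition function with mean one cannot have a positive growth rate, by Markov's inequality. In (28) the growth is possible because $Y$ is recurrent, so that $X$ changes sign infinitely often. The square-root law does survive the limit $N\to0$, but the resulting amplitude cannot belong to a polymer with positive weights.

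## V. Conclusion and outlook

We have proved the square-root law of Ref. [3] for $N$ polymers with a finite-range pair-hopping attraction. Its prefactor is $4\pi\mu_N$, and the whole scaling function is determined by (17). The same function governs $d=4$ and $d\ge5$. The random partition function has the scaling limit (28), whose growth rate (30) is the replica limit of the amplitudes.

Theorem 1 requires $N\le c_0\min(r,1/s)$. The bound (18) shows that a restriction involving $r$ cannot be avoided, although we have not determined its optimal form. Dimensions below four were reached through the exponent $z$, and at fixed $\epsilon'>0$ we control the amplitude only up to $O(\epsilon')$. Theorem 1 holds for infinitely long polymers, whereas (30) was obtained with the transversal scaling limit taken first. We have not proved that the two limits commute for the quenched system.

Our results do not determine the upper critical dimension of the KPZ equation. They do bear on the argument from (1). With on-site disorder the three-polymer amplitude is infinite at $g_*$. In the regularization where (1) holds, the limiting partition function changes sign. This suggests that the singularity at $d=4$ belongs to the onset of sign disorder among interfering paths. It is consistent with the fact [4] that, for positive weights, roughening occurs beyond the two-polymer threshold.

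## Appendix A: Lattice sums

For $d=4$ we have $\phi_k^2=2^s|k|^{-2z}[1+O(|k|^2)]$. The correction term contributes $O(L^4)$ to $T^2$. Write $k=2\pi m/L$. Comparison with an integral gives

$$\sum_{m\neq0}|m|^{-4-2s}=2\pi^2\ell+O(1),$$

where $m$ runs over the integer points of a cube of side $L$. Moreover $2^s(2\pi)^{-2z}=(2\pi)^{-4}[1+O(s)]$ and $s\ell\le\frac12$. This proves the formula for $T^2$ in the first line of (9).

For $d\ge5$ the singularity $|k|^{-4}$ of $\phi^2$ is integrable, and $T^2/n$ is a convergent Riemann sum. In both cases the estimate for $\delta$ follows from $\omega_1\asymp L^{-z}$.

To prove (10), take a smooth function $\chi$ that is supported in the unit ball and equals one near the origin. Put $\eta(k)=\phi_k[1-\chi(Lk)]$. Then $\eta$ is smooth and periodic, and $\sum_k\eta(k)=\Pi_0$. We also have $n|\int(\phi-\eta)|\le CL^z$.

The derivatives of $\eta$ of order $2d$ are bounded by $C|k|^{-z-2d}$ and vanish for $|k|\le c/L$. Their $L^1$ norms are therefore at most $CL^{z+d}$, and the Fourier coefficients of $\eta$ are at most $CL^{z+d}|x|^{-2d}$. Poisson summation gives

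$$\Big|\Pi_0-n\int\eta\Big|\le Cn\sum_{m\ne0}L^{z+d}(L|m|)^{-2d}\le CL^z .$$

Hence $|\Pi_0-n/g_*|\le CL^z\le C'\delta T$, which is (10).

## Appendix B: Proof of Lemma 1

In this appendix, constants depend only on $d$. We decompose

$$D_P=\Big(\frac1{v_P}-\frac1{v_0}\Big)+\theta T+(\Pi_0-\Pi_P).$$

By (11), $1/v_0\ge cn$. Also $1/\hat J(P)-1\ge r\lambda_P/(4d)$. The first bracket is therefore at least $cnr|P|^2$.

Separating the terms $k=0$ and $k=P$, and symmetrizing in $k\leftrightarrow P-k$, we find

$$\Pi_0-\Pi_P=-\frac3{2\omega_P}+\sum_{k\ne0,P}\frac{(\omega_k-\omega_{P-k})^2}{4\omega_k\omega_{P-k}(\omega_k+\omega_{P-k})}. \tag{B1}$$

The first term is at least $-3\delta T$, and all summands are nonnegative. For $d\ge5$ we discard the sum and set $w=0$.

For $d=4$ define $w(p)=\int_p^{2\pi}q^{-1-s}dq$. We keep only those $k$ that satisfy $k\cdot P\ge\frac12|k||P|$ and $A|P|\le|k|\le\frac12$, where $A\ge4$ is a large constant. For these $k$,

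$$\lambda_k-\lambda_{k-P}\ge P\cdot\nabla\lambda_k-\tfrac12|P|^2\ge\tfrac13|k||P| .$$

Hence $\omega_k-\omega_{P-k}\ge\lambda_k^{s/2}(\lambda_k-\lambda_{k-P})\ge c|k|^{1+s}|P|$. Each retained summand is then at least $c|P|^2|k|^{-4-s}$.

For large $A$, every shell $q\le|k|<2q$ in this range contains at least $cnq^4$ retained momenta. The sum in (B1) is therefore at least $cn|P|^2[w(|P|)-C]$. It is also nonnegative. Since $r\ge1$, we obtain in all dimensions

$$D_P\ge cn|P|^2\,[r+w(|P|)]-(\Theta+3\delta)T. \tag{B2}$$

Next we show that the first term of (B2) is at least $cT/\delta$, where $T/\delta=2\omega_1T^2$.

- For $d\ge5$ we have $n|P|^2\ge cL^{d-2}\asymp T/\delta$.
- For $d=4$ we have $p^{-s}\le1+s\,w(p)$, which implies that $p^2[1+w(p)]$ is increasing. Its minimum over nonzero momenta is thus at $p=2\pi/L$, where $w\ge cL^s\ell$. This gives the lower bound $cL^z\ell\asymp T/\delta$.

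For $\delta\le\delta_0(d,\Theta)$, the negative term in (B2) is therefore at most half of the positive one. This proves the first bound in (14).

The second bound follows from $r+w(p)\ge\kappa\,p^{-s}$ and $2-s=4-z$. ∎

## Appendix C: Proof of Lemma 2

On states with at most $N$ lines,

$$[b,b^\dagger]=1+2\sum_kf_k^2a_k^\dagger a_k=1+O(\delta^2),$$

and $b$ commutes with $a_0$ and $a_0^\dagger$. The space is the orthogonal sum of the kernel of $b$ and the range of $b^\dagger$, and likewise for $a_0$. Iterating these decompositions, we can write every state as a sum of vectors $a_0^{\dagger j}b^{\dagger m}\chi$ with $a_0\chi=b\chi=0$.

Let $|j,m\rangle$ denote the number states of two ideal bosons. Define

$$U\big(|j,m\rangle\otimes\chi\big)=\frac{a_0^{\dagger j}b^{\dagger m}\chi}{\sqrt{j!\,m!}},$$

where $\chi$ contains $N-j-2m$ lines and is annihilated by $a_0$ and $b$. The map $U$ is onto the space of $N$ lines.

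We commute the annihilation operators to the right, which takes a number of steps bounded in terms of $N$. This gives, in operator norm,

$$U^\dagger U=1+O(\delta^2),\qquad hU=U\hat h+O(\delta^2).$$

Here $\hat h$ is the expression (22) for the ideal bosons, and it acts trivially on $\chi$. By the variational principle, the lowest eigenvalues of $h$ and $\hat h$ differ by $O(\delta^2)$.

On the sector $j+2m=N'$, the operator $\hat h$ is $-K_{N'}(\theta)$. For $N'\le N$, the upper left block of $K_N$ has the same diagonal as $K_{N'}$, and its off-diagonal entries are at least as large. The Perron–Frobenius theorem gives $\mu_{N'}(\theta)\le\mu_N(\theta)$.

The minimum is therefore attained for $N'=N$, where $\chi$ is the vacuum. The normalized image of the minimizer under $U$ is the required state $F$. ∎

## References

[1] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

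[2] M. Lässig, *On the renormalization of the Kardar–Parisi–Zhang equation*, cond-mat/9501094.

[3] R. Bundschuh and M. Lässig, *Directed polymers in high dimensions*, cond-mat/9602045.

[4] M. Birkner and R. Sun, arXiv:0807.2752 and arXiv:0912.1663; Q. Berger and F. Toninelli, arXiv:0911.1661. See Theorem B, and the references given there, in S. Junk and H. Lacoin, arXiv:2402.02562.

[5] S. Junk and H. Lacoin, *The near-critical behavior for directed polymers in dimensions $d\ge3$*, arXiv:2612.34815, Proposition 1.1.

[6] S. Zhu and S. Tan, *$d$-dimensional Lüscher's formula and the near-threshold three-body states in a finite volume*, arXiv:1905.05117.

[7] Z. Nussinov and S. Nussinov, Phys. Rev. A **74**, 053622 (2006); Y. Nishida and D. T. Son, Phys. Rev. Lett. **97**, 050403 (2006).

[8] S.-J. Jiang, W.-M. Liu, G. W. Semenoff and F. Zhou, arXiv:1307.4263.

[9] S. Barth and A. Bitter, arXiv:1904.12713.

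[10] M. Brooks, *Diagonalizing Bose gases in the Gross–Pitaevskii regime and beyond*, arXiv:2310.11347.

[11] J. Cook and B. Derrida, J. Stat. Phys. **61**, 961 (1990); C. L. Baldwin, C. R. Laumann and B. Spivak, arXiv:1709.03516.

[12] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed. (Springer, 2003), Theorem VI.4.13.

[13] R. Z. Khasminskii, Theory Probab. Appl. **12**, 144 (1967); L. Arnold, SIAM J. Appl. Math. **44**, 793 (1984).

[14] G. Álvarez, F. Finkel, A. González-López and M. A. Rodríguez, math-ph/0205043, and the work of O. B. Zaslavskii cited there; A. V. Turbiner, arXiv:1603.02992.
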